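\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{main}{Theorem~\ref{mainthm}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\C}{\mathfrak{C}_0}
\newcommand{\rS}{\mathrm{r}\Sigma}
\newcommand{\rP}{\mathrm{r}\Pi}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\Th}{\mathrm{Th}}
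\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}

\title[Weak real mice and scales from optimal determinacy]
{Scales in $K(\R)$: weak real mice with extenders and optimal determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a weak mouse over the reals, with an arbitrary extender sequence,
and let $m$ be least such that some set of reals in $\bS_m(\M)$ lies outside
$\M$. We prove that $\bS_m(\M)$ has the scale property whenever $\M$ satisfies
$\AD$. Cunningham proved this for mice with one measure. For mice with
extenders Steel proved it under additional hypotheses, such as determinacy
beyond $\M$ or mouse capturing. The scales come from a general criterion for a
countable family of relations on the reals to be self-justifying.
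\end{abstract}

\maketitle

\section{Introduction}

The analysis of scales in $K(\R)$ left the following question open.

\begin{question}[Q]
Let $\M$ be a mouse over the reals that ends a weak $\Sigma_1$ gap. Is the
determinacy of the sets in $\M$ enough to construct the scales that should
appear over $\M$?
\end{question}

We answer it affirmatively in section~\ref{final}.

\begin{main}[$\ZF+\DC$]
Let $\M$ be a weak real mouse satisfying $\AD$, and let $m=m(\M)$.
\begin{enumerate}
\item The boldface pointclass $\bS_m(\M)$ has the scale property.
\item Every set of reals in $\M$ has a scale all of whose norms are in $\M$.
\item Let $P\prec\C(\M)$ be countable and contain a type witnessing that $\M$
is weak. Then the relations on $\R$ that belong to $P$ form a self-justifying
system, and every set of reals in $\M$ is a section of one of them.
\end{enumerate}
\end{main}

Here a \emph{real mouse} is a sound, countably iterable premouse over $\R$, in
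the sense of Steel \cite{SK}, that projects to $\R$. We place no smallness
condition on its extender sequence. The integer $m(\M)$ is the least $m$ with
$\rho_m(\M)=\R$, and $\M$ is \emph{weak} if one of its $\Sigma_m$ types is
omitted by all of its proper initial segments.

For levels of $L(\R)$, conclusions (1) and (2) are due to Steel \cite{SL}.
Cunningham obtained them for mice organized in the style of Dodd and Jensen.

\begin{theorem}[Cunningham \cite{C}]\label{cunn}
If $\M$ is a weak one-measure mouse over $\R$ and $\M\models\AD$, then
$\bS_{m(\M)}(\M)$ has the scale property.
\end{theorem}

For mice with extenders the known results assume more.

\begin{theorem}[Steel \cite{SK,SW}]\label{steel}
Let $\M\models\AD$ be a real mouse that ends a weak gap $[\alpha,\beta]$. Then
$\bS_{m(\M)}(\M)$ has the scale property provided that either
\begin{enumerate}
\item[(a)] all sets of reals definable over $\M$ are determined, or
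\item[(b)] $\Sigma_1^{\M|\alpha}$ is captured by mice with iteration
strategies in $\M|\alpha$.
\end{enumerate}
\end{theorem}

Case (a) is \cite[Theorem 4.16]{SK} and case (b) is \cite[Theorem 0.1]{SW}. A
third case, under a restriction on the form of $\M$, is
\cite[Theorem 4.17]{SK}. As Steel explains in \cite{SW}, hypothesis (a) is more
determinacy than a core model induction has available, and this was the reason
for proving case (b). Schlutzenberg and Trang \cite{ST} carried the three cases
over to hybrid mice, each with its additional hypothesis.
Theorem~\ref{mainthm} shows that for extender mice containing all the reals no
additional hypothesis is needed. We do not treat hybrid mice.

In sections \ref{weak}--\ref{final}, in this order, we
\begin{itemize}
\item define weak real mice and state the fine structure that we quote,
\item describe the idea of the proof and its sources,
\item characterize self-justifying systems by means of stable sequences,
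\item identify the premouse obtained as the limit of such sequences,
\item prove Theorem~\ref{mainthm} and a converse.
\end{itemize}

\subsection*{Preliminaries and notation}
Our background theory is $\ZF+\DC$, and $\R={}^\omega\omega$. ``Almost all
$n$'' means all but finitely many $n\in\omega$. A \emph{relation on $\R$} is a
subset of some $\R^r$, where $1\le r<\omega$. The \emph{sections} of a relation
$A$ are the sets $\{y:A(\vec x,y)\}$.

A \emph{norm} on $A$ is a map $\varphi$ from $A$ into the ordinals. It is
\emph{regular} if its range is an ordinal. We say that $\varphi$ is \emph{in} a
family of sets if the prewellordering $\varphi(x)\le\varphi(y)$ is. Tuples of
ordinals of a fixed length are compared lexicographically, so maps into such
tuples count as norms. A \emph{scale} on $A$ is a sequence $\seq{\varphi_i}$ of
norms on $A$ with this property: if $x_n\in A$, $x_n\to x$, and each
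$\varphi_i(x_n)$ is eventually equal to some $\lambda_i$, then $x\in A$ and
$\varphi_i(x)\le\lambda_i$ for all $i$. A \emph{self-justifying system}, a
notion due to Woodin, is a countable family of relations on $\R$, closed under
complements, each member of which has a scale with all norms in the family. See
\cite{Mo} for other notions of descriptive set theory.

A \emph{club} is a family of countable subsets of $\R$ that is
$\subseteq$-cofinal and closed under unions of increasing $\omega$-sequences.

\section{Weak real mice}\label{weak}

\subsection{Fine structure}
A \emph{premouse} $\N$ is a premouse over its own reals $\R^\N$, as in
\cite{SK}. We write $o(\N)$ for its ordinal height and $\N|\xi$ for its initial
segment of height $\xi$. A premouse is passive, or active of type I, II or III.
In the active case $\kappa$ denotes the critical point of the top extender.
Definability is computed over the amenable structure $\C(\N)$, which in type
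III is the squash of $\N$. The height of $\C(\N)$ is $\rho_0(\N)$. The least
nonzero ordinal of $\N$ that is not a surjective image of $\R^\N$ in $\N$ is
denoted by $\Theta^\N$, if there is one. Our premice are assumed to satisfy
$\DC_\R$. This is automatic when $\R^\N=\R$, and being $\Pi_1$ it passes to all
the premice we construct.

The projecta and standard parameters are $\rho_l(\N)$ and $p_l(\N)$, and $\vec
p_l=\seq{p_1,\dots,p_l}$. We write $\rho_l(\N)=\R^\N$ if some boldface $\rS_l$
set of reals is not in $\N$, and $\rho_l(\N)>\R^\N$ otherwise. The $\rS_0$ and
$\rS_1$ formulae are the $\Sigma_0$ and $\Sigma_1$ formulae. If $l\ge1$ and $\N$
is $l$-sound with $\rho_l(\N)>\R^\N$, let
\[
\Th_l(\alpha,q)=\{(\varphi,x,\vec\xi\,):\varphi\in\rS_l,\ x\in\R^\N,\
\vec\xi\in\alpha^{<\omega},\ \C(\N)\models\varphi(x,\vec\xi,q)\},
\]
and let $T_l(\alpha,q,t)$ mean that $\alpha<\rho_l(\N)$ and
$t=\Th_l(\alpha,q)$. An $\rS_{l+1}$ formula has the form
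$\exists\alpha\,\exists q\,\exists t\,(T_l(\alpha,q,t)\wedge\psi)$, where $\psi$
is $\Sigma_1$.

The next three facts are standard fine structure; see \cite{MS,SO,Z}, and
\cite[\S2]{SK} and \cite[\S2]{ST} for the adaptation to premice over the reals.

\begin{fact}\label{fs}
Let $\N$ be $l$-sound with $\rho_l(\N)>\R^\N$.
\begin{enumerate}
\item Uniformly in $\N$, the $\rS_{l+1}$ relations are closed under $\wedge$,
$\vee$ and $\exists$, and they include the $\Sigma_{l+1}$ relations and the
Boolean combinations of $\rS_l$ relations. With arbitrary parameters allowed,
$\rS_{l+1}$ and $\Sigma_{l+1}$ give the same class $\bS_{l+1}(\N)$.
\item There is a partial function $h_{l+1}$, uniformly $\rS_{l+1}$ in $\vec
p_l$, such that for every $\rS_{l+1}$ relation $S$, if $\exists y\,S(v,y)$ then
$S(v,h_{l+1}(z,v))$ for some real $z$. If $\N$ is $(l+1)$-sound, then every
element of $\C(\N)$ is $h_{l+1}(z,\seq{\vec\xi,\vec p_{l+1}})$ for a real $z$
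and ordinals $\vec\xi$ below $\rho_{l+1}(\N)$. No ordinals are needed when
$\rho_{l+1}(\N)=\R^\N$.
\item Being a generalized solidity witness at degree $l+1$ is uniformly
$\rP_{l+1}$ in $\vec p_l$. If $\N$ is $(l+1)$-sound, it contains such witnesses
for $p_{l+1}(\N)$. Conversely, let $r$ be a finite set of ordinals, none below
$\rho_{l+1}(\N)$, for which $\N$ contains such witnesses. If every element of
$\C(\N)$ is $\rS_{l+1}$-definable from $r$, $\vec p_l$, reals and ordinals below
$\rho_{l+1}(\N)$, then $\N$ is $(l+1)$-sound and $r=p_{l+1}(\N)$.
\end{enumerate}
\end{fact}

Call a sentence \emph{monotone} if it has the form $\forall x\,\chi(x)$ or
$\forall x\,\forall\theta<\kappa^+\,\chi(x,\theta)$, where $\chi$ is a $\Sigma_1$
formula that remains true when $x$ is replaced by a subset and $\theta$ by a
smaller ordinal. Here ``$\theta<\kappa^+$'' is written as a $\Sigma_1$ formula.
The Q-sentences and P-sentences of \cite{MS} are monotone.

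\begin{fact}\label{ax}\leavevmode
\begin{enumerate}
\item For each type there is a set of $\Pi_1$ and monotone axioms whose
transitive models are the structures $\C(\N)$ with $\N$ of that type. In type
III one must require in addition that the ultrapower of $\N|\kappa^+$ by the top
extender be wellfounded. A model of the axioms is wellfounded if its ordinals
are.
\item Every set in $\C(\N)$ is included in the range of a function in $\C(\N)$
with domain $\R^\N\times W$, where $W$ is wellordered in $\C(\N)$.
\item If $\Theta^\N$ exists, then every smaller nonzero ordinal is an image of
$\R^\N$ in $\N|\Theta^\N$. If $\N$ is active, then
$\Theta^\N<\kappa<\kappa^+<\rho_0(\N)$, and no function in $\N$ maps $\R^\N$
cofinally into $\kappa^+$.
\end{enumerate}
\end{fact}

A set $X\subseteq\rho_0(\N)$ is \emph{$l$-large} if it includes
$p_1(\N),\dots,p_l(\N)$, is cofinal in $\rho_l(\N)$, and, when $l=0$ and $\N$ is
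active, is cofinal in $\kappa^+$. A map $\pi$ from $\N$ to $\M$ is
\emph{$l$-good} if
\[
\pi(\vec p_l(\N))=\vec p_l(\M),\qquad
\pi(\rho_i(\N))=\rho_i(\M)\ \text{ for }i<l,\qquad
\pi[\rho_l(\N)]\subseteq\rho_l(\M).
\]
If $\rho_i(\N)=\rho_0(\N)$, the middle equation is read as
$\rho_i(\M)=\rho_0(\M)$. A \emph{weak $l$-embedding} between $l$-sound premice of
the same type is an $l$-good, $\rS_l$-elementary map $\C(\N)\to\C(\M)$ that is
$\rS_{l+1}$-elementary on parameters from an $l$-large set. A premouse is
\emph{countably $l$-iterable} if the transitive collapses of its countable
elementary substructures are $(l,\omega_1+1)$-iterable.

\begin{fact}\label{it}\leavevmode
\begin{enumerate}
\item Let $\M$ be countably $l$-iterable. Then $\M$ is countably $i$-iterable
for $i\le l$, and its proper initial segments are countably $i$-iterable for all
$i$. Every countable premouse with a weak $l$-embedding into $\M$ is
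$(l,\omega_1+1)$-iterable. The same holds for premice over sets of ordinals.
\item Suppose that $\N$ and $\N'$ are countable, $(l+1)$-sound and
$(l,\omega_1+1)$-iterable, that they have the same set $\sigma$ of reals, and
that $\rho_{l+1}(\N)=\rho_{l+1}(\N')=\sigma$. Then one is an initial segment of
the other.
\end{enumerate}
\end{fact}

\begin{definition}\label{weakdef}
A \emph{real mouse} is a premouse $\M$ with $\R^\M=\R$ for which there is an
$m=m(\M)\ge1$ such that $\M$ is $m$-sound and countably $(m-1)$-iterable, and
$\rho_m(\M)=\R<\rho_{m-1}(\M)$.

If $\Q$ is $(m-1)$-sound with $\rho_{m-1}(\Q)>\R^\Q$, the \emph{$m$-type} of
$a\in\C(\Q)$ is the set of $\rS_m$ formulae true of $a$, regarded as a real. We
say that $\Q$ \emph{realizes} this type. A real mouse $\M$ is \emph{weak} if it
realizes an $m(\M)$-type that none of its proper initial segments realizes.
\end{definition}

By Fact~\ref{fs}(1), the $m$-type of $a$ determines its $\Sigma_m$ type. So a
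mouse that is weak in terms of $\Sigma_m$ types, as in \cite{SL,C}, is weak in
the sense of Definition~\ref{weakdef}.

\subsection{Ordinal embeddings}
The one substantial result we quote is Steel's analysis of the local HOD of a
premouse over the reals \cite[\S3]{SK}; see also \cite[\S4]{ST}. It has no
determinacy hypothesis.

\begin{theorem}[Steel]\label{hod}
Let $\N$ be an $l$-sound premouse such that $\theta=\Theta^\N$ exists and
$\theta<\rho_l(\N)$. Suppose that $\N|\xi$ is countably $i$-iterable whenever
$(\xi,i)<_{\mathrm{lex}}(o(\N),l)$. Then there is an $l$-sound premouse
$\Hh(\N)$ over a subset of $\theta$ with the following properties.
\begin{enumerate}
\item $\Hh(\N)$ and $\N$ have the same type, the same ordinals and the same
cardinals above $\theta$. They have the same $\rho_i$ and $p_i$ for $i\le l$.
\item The $\Sigma_1$ relations of $\C(\Hh(\N))$ are $\Sigma_1$ over $\C(\N)$ in
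the parameter $\theta$, uniformly in $\N$.
\item $\N$ is countably $l$-iterable if and only if $\Hh(\N)$ is.
\end{enumerate}
\end{theorem}

Clause (2) extends to $\rS_{i+1}$ relations for all $i\le l$, by induction on
$i$. Indeed, the $i$th projecta agree, and for $\theta<\alpha<\rho_i(\N)$ the
theory $\Th_i(\alpha,q)$ of $\Hh(\N)$ is read off from the theory
$\Th_i(\alpha,\seq{q,\theta})$ of $\N$ by means of the translation of $\rS_i$
formulae.

\begin{definition}
Let $\N$ and $\M$ be $l$-sound premice of the same type whose $l$th projecta lie
above their reals. An \emph{ordinal $l$-embedding} from $\N$ to $\M$ is an order
preserving map $\pi\colon o(\N)\to o(\M)$, sending $\rho_0(\N)$ into
$\rho_0(\M)$, such that:
\begin{enumerate}
\item[(O1)] every $\rS_{l+1}$ formula true in $\C(\N)$ of ordinals $\vec\xi$ is
true in $\C(\M)$ of $\pi(\vec\xi\,)$;
\item[(O2)] the converse holds for $\vec\xi$ from an $l$-large set, which
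contains $\Theta^\N$ if $\Theta^\N$ exists;
\item[(O3)] $\pi$ is $l$-good, and $\pi(\Theta^\N)=\Theta^\M$ if $\Theta^\N$
exists;
\item[(O4)] for each proper initial segment $\N|\xi$, each formula $\varphi$ and
all ordinals $\vec\zeta$ below $\xi$, we have
$\N|\xi\models\varphi(\vec\zeta\,)$ if and only if
$\M|\pi(\xi)\models\varphi(\pi(\vec\zeta\,))$.
\end{enumerate}
\end{definition}

The map $\pi$ does not act on reals. The following lemma isolates the way in
which Theorem~\ref{hod} is used in \cite{SK}.

\begin{lemma}\label{transfer}
If $\N$ is countable, $\M$ is countably $l$-iterable, and $\pi$ is an ordinal
$l$-embedding from $\N$ to $\M$, then $\N$ is $(l,\omega_1+1)$-iterable.
\end{lemma}

\begin{proof}
We use lexicographic induction on $(o(\N),l)$. By Fact~\ref{fs}(1), $\pi$ is an
ordinal $i$-embedding for each $i<l$. The fine structural notions are first
order, so by (O4) the restriction of $\pi$ to a proper initial segment $\N|\xi$
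is an ordinal $i$-embedding into $\M|\pi(\xi)$ whenever $\rho_i(\N|\xi)>\R^\N$.
Larger degrees $i$ give no new iteration trees on $\N|\xi$. By induction and
Fact~\ref{it}(1), then, $\N|\xi$ is $(i,\omega_1+1)$-iterable for all
$(\xi,i)<_{\mathrm{lex}}(o(\N),l)$.

Suppose that $\Theta^\N$ does not exist. Then each extender of $\N$ lies on a
proper initial segment that projects to $\R^\N$, and a normal tree beginning with
that extender is a tree on that segment. So $\N$ is iterable. Suppose next that
$\rho_l(\N)\le\Theta^\N$. Then $l>0$. Total extenders have critical points above
$\Theta^\N$, so the $l$-maximal trees on $\N$ are the $(l-1)$-maximal trees, and
again we are done.

In the remaining case $\Theta^\N<\rho_l(\N)$, and $\Theta^\M<\rho_l(\M)$ by (O3).
Theorem~\ref{hod} applies to both premice. A premouse over a set of ordinals is
the image of its finite sequences of ordinals under a uniformly $\Sigma_1$ map
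$g$. Put
\[
\pi^*\bigl(g^{\Hh(\N)}(\vec\xi\,)\bigr)=g^{\Hh(\M)}(\pi(\vec\xi\,)).
\]
By (O1), (O3) and the translation of formulae, $\pi^*$ is well defined, agrees
with $\pi$ on ordinals, and preserves $\rS_{l+1}$ formulae upward. In particular
it is $\rS_l$-elementary. By (O2), (O3) and Theorem~\ref{hod}(1), it is a weak
$l$-embedding. Now $\Hh(\M)$ is countably $l$-iterable, hence so is $\Hh(\N)$,
and hence so is the countable premouse $\N$.
\end{proof}

\section{The idea behind the proof of Theorem~\ref{mainthm}}

The proofs of Theorems~\ref{cunn} and~\ref{steel}(a) use closed games. Player I
describes a model and certifies its iterability by embedding part of it into the
true mouse. The norms are computed, by the method of Moschovakis \cite{Mc}, from
the sets of winning positions. Whether a position is winning depends on whether
a finite map extends to a certificate. Cunningham shows that for one measure
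this condition defines a set in the mouse. For extenders that is not apparent,
and the games needed to compare positions may lie outside $\M$.

We avoid the sets of winning positions. We fix a countable $P\prec\C(\M)$ and use
\emph{all} the norms in $P$ at once. Call a sequence of tuples of reals stable if
each of these norms is eventually constant on it. The two halves of the proof of
Moschovakis's second periodicity theorem \cite[6C]{Mo} let us append to a stable
sequence either an existential witness or a coordinate with a prescribed limit.
Each such step uses only games in $\M$.

After $\omega$ steps the sequences describe a countable premouse $\N$ with the
same reals as a collapsed elementary substructure $\bar\M$ of $\M$. The ordinals
of $\N$ are eventually constant sequences, so $\N$ has an ordinal embedding into
$\M$ and is iterable. The type witnessing weakness then forces $\N=\bar\M$. This
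use of the type comes from \cite{SL}, and the use of ordinals to certify
iterability comes from \cite{SK}. It follows that every relation in $P$ is closed
under stable limits. Since this applies to the prewellorderings in $P$ as well,
lower semicontinuity follows by an induction.

\section{Stable sequences and scales}\label{stable}

No mice occur in this section.

\subsection{Stable sequences}
An \emph{algebra} is a countable family $\A$ of relations on $\R$ that contains
the arithmetical relations and is closed under first order definability over
$\R$ without parameters. It is \emph{determined} if all sections of its members
are determined.

\begin{definition}
Let $\A$ be an algebra. A sequence $\seq{\vec x_n:n<\omega}$ in $\R^r$ is
\emph{stable} if $\varphi(\vec x_n)$ is eventually constant for every norm
$\varphi$ on $\R^r$ that is in $\A$.
\end{definition}

Subsequences of a stable sequence are stable, and so are the sequences obtained
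by deleting, permuting or repeating coordinates. Digits and characteristic
functions are norms. Hence a stable sequence converges, and for $A\in\A$ the
truth value of $A(\vec x_n)$ is eventually constant. The first place at which two
reals differ, taken to be $\omega$ if there is none, is also a norm. Hence two
coordinates of a stable sequence that have the same limit are eventually equal.

For the next two lemmas, list the regular norms on $\R^{r+1}$ in $\A$ as
$\varphi_0,\varphi_1,\dots$, and let $\Phi_i=\seq{\varphi_0,\dots,\varphi_i}$.

\begin{lemma}\label{exists}
Let $\seq{\vec x_n}$ be stable and $A\in\A$. Suppose that $\exists y\,A(\vec
x_n,y)$ for almost all $n$. Then there are reals $y_n$ such that $\seq{\vec
x_n,y_n}$ is stable and $A(\vec x_n,y_n)$ for almost all $n$.
\end{lemma}

\begin{proof}
Let $\psi_i(\vec x)=\min\{\Phi_i(\vec x,y):A(\vec x,y)\}$, with a value above all
others when there is no such $y$. This is a norm in $\A$. For large $n$ choose
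$y_n$ with $A(\vec x_n,y_n)$ and $\Phi_n(\vec x_n,y_n)=\psi_n(\vec x_n)$. The
order is lexicographic, so $\Phi_i(\vec x_n,y_n)=\psi_i(\vec x_n)$ for $i\le n$.
For fixed $i$ this value is eventually constant.
\end{proof}

\begin{lemma}\label{forall}
Suppose that $\A$ is determined. Let $\seq{\vec x_n}$ be stable and $y\in\R$.
Then there are $n_0<n_1<\cdots$ and reals $y_i\to y$ such that $\seq{\vec
x_{n_i},y_i:i<\omega}$ is stable.
\end{lemma}

\begin{proof}
Let $s_i=y\res i$. In the game $G_i(\vec x,\vec x')$, players I and II
alternately play the digits of reals $z$ and $z'$, with I moving first. Player II
wins if
\[
\Phi_i(\vec x,s_i{}^\frown z)\le\Phi_i(\vec x',s_i{}^\frown z').
\]
These games are determined. Write $\vec x\preceq_i\vec x'$ if II has a winning
strategy. Since $s_i$ is finite, $\preceq_i$ is in $\A$.

Copying moves and composing strategies show that $\preceq_i$ is reflexive and
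transitive. There is no sequence $\seq{\vec v_j}$ with $\vec
v_j\not\preceq_i\vec v_{j+1}$ for all $j$. Otherwise, choose winning strategies
for I in the games $G_i(\vec v_j,\vec v_{j+1})$ and let $z_j$ be the play of the
$j$th strategy against $z_{j+1}$. This is a legitimate recursion because $z_j(t)$
depends only on $z_{j+1}\res t$, and it makes $\Phi_i(\vec v_j,s_i{}^\frown z_j)$
strictly decreasing. It follows that $\preceq_i$ is total and wellfounded, so it
is the prewellordering of a norm in $\A$.

By stability there are $n_0<n_1<\cdots$ such that $\vec x_n\preceq_i\vec x_{n_i}$
for all $n\ge n_i$. Choose a winning strategy $\Sigma_i$ for II in $G_i(\vec
x_{n_{i+1}},\vec x_{n_i})$. Define
\[
y_i(t)=
\begin{cases}
y(t),&t<i,\\
\Sigma_i(y_{i+1}(i),\dots,y_{i+1}(t)),&t\ge i.
\end{cases}
\]
This is a recursion on $t$ and, for fixed $t$, a downward recursion on $i\le t$.
Then $y_i\to y$, and $\Phi_i(\vec x_{n_{i+1}},y_{i+1})\le\Phi_i(\vec
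x_{n_i},y_i)$ for all $i$. For fixed $j$, the values $\Phi_j(\vec x_{n_i},y_i)$
are therefore nonincreasing for $i\ge j$, and so they are eventually constant.
\end{proof}

\subsection{Approximations}
We apply maps to tuples coordinatewise.

\begin{definition}
An \emph{approximation} of a nonempty countable set $\sigma\subseteq\R$ is a
sequence of maps $e_n\colon\sigma\to\R$ such that for all tuples $\vec b$ from
$\sigma$:
\begin{enumerate}
\item[(A1)] $\seq{e_n(\vec b)}$ is stable with limit $\vec b$;
\item[(A2)] if $A\in\A$ and $\exists y\,A(e_n(\vec b),y)$ for almost all $n$,
then there is $c\in\sigma$ such that $A(e_n(\vec b),e_n(c))$ for almost all $n$.
\end{enumerate}
It is \emph{faithful} if, for all $A\in\A$ and all $\vec b$ from $\sigma$, we
have $A(\vec b)$ exactly when $A(e_n(\vec b))$ for almost all $n$.
\end{definition}

\begin{lemma}\label{approx}
Suppose that $\A$ is determined and $C$ is a club. Let $\seq{\vec x_n}$ be stable
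with limit $\vec x$. Then some $\sigma\in C$ contains the coordinates of $\vec x$
and has an approximation for which $\seq{e_n(\vec x)}$ agrees almost everywhere
with a subsequence of $\seq{\vec x_n}$.
\end{lemma}

\begin{proof}
Using $\DC$ we build stable sequences $s^0,s^1,\dots$, indexed by infinite sets
$I_0\supseteq I_1\supseteq\cdots$, and members
$\sigma_0\subseteq\sigma_1\subseteq\cdots$ of $C$. The sequence $s^0$ is the
given one, $s^{i+1}$ is the restriction of $s^i$ to $I_{i+1}$ with at most one
coordinate appended, and $\sigma_i$ contains the limits of the coordinates of
$s^i$. By bookkeeping we carry out each of the following countably many tasks.
\begin{itemize}
\item For $y\in\bigcup_i\sigma_i$, append a coordinate with limit $y$, by
Lemma~\ref{forall}.
\item For $A\in\A$ and a tuple of coordinates already present, append witnesses
for $A$ by Lemma~\ref{exists}, if witnesses exist at almost all indices.
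\end{itemize}
Then $\sigma=\bigcup_i\sigma_i$ is in $C$, and it is the set of limits of all the
coordinates. Choose $d_0<d_1<\cdots$ with $d_n\in I_n$. For $b\in\sigma$, let
$e_n(b)$ be the value at $d_n$ of the first coordinate with limit $b$. For the
finitely many $n$ at which this is undefined, let $e_n(b)=b$. Coordinates with
the same limit are eventually equal, so $\seq{e_n}$ is as required.
\end{proof}

\subsection{The scale of all norms}

\begin{theorem}\label{criterion}
For a determined algebra $\A$ the following are equivalent.
\begin{enumerate}
\item There is a club $C$ such that all approximations of members of $C$ are
faithful.
\item Each $A\in\A$ contains the limit of every stable sequence of its elements.
\item For each $A\subseteq\R^r$ in $\A$, the restrictions to $A$ of all the
regular norms on $\R^r$ in $\A$ form a scale on $A$.
\item $\A$ is a self-justifying system.
\end{enumerate}
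\end{theorem}

\begin{proof}
Lemma~\ref{approx} gives $(1)\Rightarrow(2)$, and $(3)\Rightarrow(4)$ is
immediate. For $(4)\Rightarrow(2)$, extend the norms of a scale on $A$ to $\R^r$
by giving the complement of $A$ a single value above all others. The extended
norms are in $\A$, so they are eventually constant on a stable sequence. For
$(2)\Rightarrow(1)$, apply (2) to $A$ and to its complement.

To prove $(2)\Rightarrow(3)$ we need only check lower semicontinuity. Let
$\varphi$ be a regular norm on $\R^r$ in $\A$. We show by induction on $\lambda$
that if $\seq{\vec x_n}$ is stable with limit $\vec x$ and $\varphi(\vec
x_n)=\lambda$ for almost all $n$, then $\varphi(\vec x)\le\lambda$.

Suppose that $\varphi(\vec x)>\lambda$. By regularity there is $\vec y$ with
$\varphi(\vec y)=\lambda$. Applying Lemma~\ref{forall} $r$ times and passing to a
subsequence, we obtain a stable sequence $\seq{\vec x_n,\vec y_n}$ with limit
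$(\vec x,\vec y)$. The relation $\varphi(\vec u)\le\varphi(\vec v)$ is in $\A$
and fails of $(\vec x,\vec y)$. By (2) it fails of $(\vec x_n,\vec y_n)$ for
almost all $n$. So the eventual value $\lambda'$ of $\varphi(\vec y_n)$ is less
than $\lambda$. The induction hypothesis gives $\varphi(\vec
y)\le\lambda'<\lambda$, a contradiction.
\end{proof}

\section{The limit premouse of an approximation}\label{limit}

Determinacy is not used in this section. Fix a weak real mouse $\M$, and put
$m=m(\M)$, $k=m-1$ and $\fM=\C(\M)$. Fix a type $\tau$ witnessing weakness and a
countable $P\prec\fM$ with $\tau\in P$. By elementarity $P$ contains an element
of type $\tau$. It also contains $\vec p_m(\M)$, solidity witnesses for these
parameters, the projecta that lie in $\fM$, and $\Theta^\M$ if that exists. Let
$\A$ be the set of relations on $\R$ that belong to $P$. Since $\fM$ is
rudimentarily closed, $\A$ is an algebra.

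We define a countable set $\F$ of partial functions from the spaces $\R^r$ to
$\fM$. If $k=0$, it consists of those that belong to $P$. If $k>0$, it consists
of those whose graphs are $\rS_k$ with parameters from $P$. If $k=0$, a formula
is \emph{simple} when it is $\Sigma_0$. If $k>0$, a formula is \emph{simple} when
it is a Boolean combination of subformulae of $\rS_l$ formulae with $l\le k$,
where $T_1,\dots,T_{k-1}$ are treated as predicate symbols.

For simple $\psi$ and $f_1,\dots,f_s\in\F$ we have
\begin{equation}\label{inA}
\{\vec x:\text{all $f_i(\vec x)$ are defined and }
\fM\models\psi(f_1(\vec x),\dots,f_s(\vec x))\}\in\A .
\end{equation}
Indeed, this set is in $\fM$, by amenability if $k=0$ and because
$\rho_k(\M)>\R$ if $k>0$, and it is definable from members of $P$.

Now fix an approximation $\seq{e_n}$ of a set $\sigma$. Let $\fN$ consist of the
sequences
\[
u=\seq{f(e_n(\vec b)):n<\omega},
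\]
where $f\in\F$, $\vec b$ is from $\sigma$, and $e_n(\vec b)\in\dom(f)$ for almost
all $n$. We write $u=[f,\vec b\,]$ and identify sequences that are eventually
equal. An atomic formula holds of $\vec u$ in $\fN$ if it holds of $\vec u(n)$ in
$\fM$ for almost all $n$. For $c\in P$, let $j(c)\in\fN$ be the constant sequence
with value $c$.

\begin{lemma}\label{los}
If $\psi$ is simple, then $\fN\models\psi(\vec u)$ if and only if
$\fM\models\psi(\vec u(n))$ for almost all $n$.
\end{lemma}

\begin{proof}
By adding variables we may write $u_i=[f_i,\vec b\,]$ with a common $\vec b$. By
\eqref{inA} and (A1), the truth value of $\psi(\vec u(n))$ is eventually
constant. This handles the Boolean steps of an induction on $\psi$.

Let $\psi$ be $\exists y\,\chi$, where a bound on $y$, if present, is included in
$\chi$. A witness in $\fN$ gives witnesses in $\fM$, by induction. For the
converse it suffices to find $g\in\F$ such that, in $\fM$,
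\[
\psi(\vec f(\vec x))\ \Longrightarrow\
\exists z\in\R\ \chi(\vec f(\vec x),g(\vec x,z)).
\]
For then \eqref{inA} and (A2) give $c\in\sigma$ such that $[g,(\vec b,c)]$ is a
witness in $\fN$.

If $k>0$, then $\chi$ defines an $\rS_k$ relation, and we take $g(\vec
x,z)=h_k(z,\seq{\vec f(\vec x)})$. If $k=0$, then $y$ is bounded by some
$f_i(\vec x)$. By Fact~\ref{ax}(2), $P$ contains a wellordered set $W$ and a
function $s$ on $\R\times W$ whose range includes $\bigcup\ran(f_i)$. Let $g(\vec
x,z)=s(z,w)$ for the least $w$, if any, such that $\chi(\vec f(\vec x),s(z,w))$.
Then $g\in P$.
\end{proof}

Since $P\prec\fM$, Lemma~\ref{los} has the following consequence.
\begin{itemize}
\item[$(*)$] Let $\varphi$ be $\exists\vec y\,\psi$ with $\psi$ simple. If
$\fN\models\varphi(\vec u)$, then $\fM\models\varphi(\vec u(n))$ for almost all
$n$. For $\vec c$ from $P$, we have $\fN\models\varphi(j(\vec c))$ if and only if
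$\fM\models\varphi(\vec c)$.
\end{itemize}

For $f\in\F$, consider the map that sends $\vec x$ to $1+f(\vec x)$ if $f(\vec
x)$ is an ordinal, and to $0$ otherwise. By \eqref{inA} it is a norm in $\A$.
Hence every ordinal $u$ of $\fN$ is an eventually constant sequence. Let $\pi(u)$
be its eventual value. The map $\pi$ is order preserving, and $\pi(j(\xi))=\xi$
for ordinals $\xi\in P$.

\begin{lemma}\label{premouse}
The structure $\fN$ is isomorphic to $\C(\N)$ for a countable premouse $\N$ of
the same type as $\M$. After identifying the two, we have:
\begin{enumerate}
\item $\R^\N=\sigma$, and $b\in\sigma$ is represented by $\seq{e_n(b)}$;
\item if $k=0$, then the set of ordinals in $j[P]$ is $0$-large;
\item if $\Theta^\N$ exists, then $\Theta^\M$ exists and
$\Theta^\N=j(\Theta^\M)$;
\item $\pi$ extends to an order preserving map $o(\N)\to o(\M)$ satisfying
\textup{(O4)}.
\end{enumerate}
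\end{lemma}

\begin{proof}
We first check that the $\Pi_1$ and monotone sentences true in $\fM$ hold in
$\fN$. This follows from $(*)$, except for monotone sentences when $k=0$. In that
case let $u=[f,\vec b\,]$. Then $u\subseteq j(\bigcup\ran(f))$, and if $u$ is an
ordinal it is at most $j(\beta)$, where $\beta\in P$ is the supremum of the
ordinals in $\ran(f)$. If $\fN\models u<\kappa^+$, then $\pi(u)<\kappa^+$ by
$(*)$, and we can take instead $\beta=\sup(\ran(f)\cap\kappa^+)$. This is below
$\kappa^+$ by Fact~\ref{ax}(3). So it is enough to verify a monotone sentence at
arguments in $j[P]$, where $(*)$ applies. These bounds also prove (2).

The map $\pi$ shows that the ordinals of $\fN$ are wellfounded. By
Fact~\ref{ax}(1) we may take $\fN$ to be transitive. For $b\in\sigma$ the
sequence $\seq{e_n(b)}$ is a real of $\fN$, and its digits are those of $b$. By
(A2), applied to the relation $f(\vec x)=y$, every real of $\fN$ has this form.
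This proves (1).

If $\Theta^\M$ exists, it is characterized by a $\Pi_1$ statement together with a
$\Sigma_0$ statement about $\M|\Theta^\M$, by Fact~\ref{ax}(3). Both are
preserved by $j$. If $\Theta^\M$ does not exist, then $\fM$ satisfies the
monotone sentence ``for every $x$, the ordinals in $x$ lie in the range of a
function on $\R$,'' and hence so does $\fN$. This proves (3).

Unless $\M$ is of type III, Fact~\ref{ax}(1) now gives $\N$. The map
$\xi\mapsto\N|\xi$ is $\Sigma_1$, so by $(*)$ the sequence representing $\N|\xi$
is eventually equal to $\M|\pi(\xi)$. Thus (O4) follows from Lemma~\ref{los} for
$\Sigma_0$ formulae.

Suppose that $\M$ is of type III, with top extender $F$, and let
$\nu=\rho_0(\M)$. For $\kappa^+\le\eta\le\eta'<\nu$, let
$U_\eta=\Ult(\M|\kappa^+,F\res\eta)$ and let $i_{\eta\eta'}\colon U_\eta\to
U_{\eta'}$ be the factor map. These maps are elementary. The direct limit is
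$U=\Ult(\M|\kappa^+,F)$, and the limit map $i_\eta$ is the identity on $\eta$. By
the initial segment condition, and because $\nu$ is a cardinal of $\M$, every
proper initial part of this system is in $\fM$. The system is $\Sigma_1$ and the
existence of its initial parts is a monotone statement, so $\fN$ has the
corresponding system $\seq{U^\fN_\eta,i^\fN_{\eta\eta'}}$.

By $(*)$ and Lemma~\ref{los}, $\pi$ maps the ordinals of $U^\fN_\eta$ into those
of $U_{\pi(\eta)}$, preserves all formulae about them, and commutes with the
factor maps. Therefore
\[
i^\fN_\eta(\zeta)\longmapsto i_{\pi(\eta)}(\pi(\zeta))
\]
extends $\pi$ to the ordinals of the direct limit $U^\fN$, and it preserves all
formulae about ordinals. So $U^\fN$ is wellfounded, and Fact~\ref{ax}(1) gives
$\N$.

The relation $i_\eta(\zeta)=\nu$ is first order over $\fM$, since $\nu$ is the
least ordinal of the direct limit not of the form $i_{\eta'}(\zeta')$ with
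$\zeta'<\eta'$. So it has a solution in $P$, and $\nu=\pi(\lambda)$ for some
ordinal $\lambda$ of $U^\fN$. As $\pi[\rho_0(\N)]\subseteq\nu$, we have
$\rho_0(\N)\le\lambda$. Hence $\pi$ maps $o(\N)=(\rho_0(\N)^+)^{U^\fN}$ into
$(\nu^+)^U=o(\M)$. By coherence, the proper initial segments of $\N$ and $\M$ are
initial segments of $U^\fN$ and $U$ respectively. This gives (O4).
\end{proof}

\begin{lemma}\label{sound}
The premouse $\N$ is $k$-sound, with $\rho_k(\N)>\R^\N$ and
\[
\vec p_k(\N)=j(\vec p_k(\M)),\qquad
\rho_l(\N)=j(\rho_l(\M))\ \text{ for }l<k,\qquad
\rho_k(\N)=\sup j[P\cap\rho_k(\M)],
\]
where $j(\rho_0(\M))$ means $\rho_0(\N)$. Moreover, both assertions of $(*)$ hold
for all $\rS_m$ formulae $\varphi$.
\end{lemma}

\begin{proof}
If $k=0$, this is $(*)$ together with Lemma~\ref{premouse}(2). Let $k>0$. We
treat the degrees $l=1,\dots,k$ in turn. Assume that $\N$ is $(l-1)$-sound, with
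the stated parameters and projecta, and that for $i<l$ the symbol $T_i$ has its
intended meaning in $\fN$. Then Lemma~\ref{los} applies to the true $\rS_l$
relations of $\N$. Let $\rho$ be the value claimed for $\rho_l(\N)$. We prove two
statements.
\begin{enumerate}
\item[(a)] Every element of $\fN$ is $\rS_l$-definable from $j(\vec p_l(\M))$,
reals, and ordinals below $\rho$.
\item[(b)] For $\alpha<\rho$ and $q\in\fN$, the sequence
$t(n)=\Th_l^\M(\pi(\alpha),q(n))$ is an element of $\fN$, and
$t=\Th_l^\N(\alpha,q)$.
\end{enumerate}
In (b) only membership in $\fN$ needs proof, since the equation then follows from
Lemma~\ref{los}.

Suppose that $l<k$. Every element of $\fM$ satisfies the $\rS_l$ formula saying
that it is $h_l(z,\seq{\vec\xi,\vec p_l(\M)})$ for a real $z$ and some $\vec\xi$
below $\rho_l(\M)$. Lemma~\ref{los} gives (a). The formula $\exists
t\,T_l(\alpha,q,t)$ is simple, so the same lemma gives (b).

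Suppose that $l=k$. By Lemma~\ref{los}, $[f,\vec b\,]$ is $\rS_k$-definable from
$\vec b$ and members of $j[P]$. Each $c\in P$ is $h_k(z,\seq{\vec\xi,\vec
p_k(\M)})$ for a real $z\in P$ and some $\vec\xi$ from $P\cap\rho_k(\M)$, and $j$
preserves this equation. So (a) holds. For (b), let $q=[f,\vec b\,]$, where $f$
is defined from $c\in P$. Choose $\beta\in P\cap\rho_k(\M)$ with $\alpha\le
j(\beta)$, and let $t_0=\Th^\M_k(\beta,c)\in P$. For $\gamma\le\beta$ and $\vec
x\in\dom(f)$, the theory $\Th_k^\M(\gamma,f(\vec x))$ is read off from $t_0$ by
substituting the definition of $f$ into each formula. It is therefore a
$\Sigma_1$ function of $(\gamma,\vec x,t_0)$. Composing this function with one
that represents $\alpha$, we obtain a member of $\F$ that represents $t$.

By (a) and diagonalization, $\rho_l(\N)\le\rho$. By (b), $\rho_l(\N)\ge\rho$ and
$\rho_l(\N)>\R^\N$. The map $j$ preserves $\rP_l$ formulae, so it carries
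solidity witnesses for $p_l(\M)$ to generalized witnesses for $j(p_l(\M))$. By
Fact~\ref{fs}(3), $\N$ is $l$-sound and $p_l(\N)=j(p_l(\M))$. If $l<k$, then (b)
also shows that $T_l$ has its intended meaning in $\fN$. This completes the
induction.

Finally, let $\varphi$ be $\exists\alpha\,\exists q\,\exists
t\,(T_k(\alpha,q,t)\wedge\psi)$, with $\psi$ a $\Sigma_1$ formula. If
$\alpha,q,t$ witness $\varphi(\vec u)$ in $\fN$, then by (b) and Lemma~\ref{los}
the values $\alpha(n),q(n),t(n)$ witness $\varphi(\vec u(n))$ for almost all $n$.
If $\fM\models\varphi(\vec c)$ with $\vec c$ from $P$, then there are witnesses
in $P$. By (b) and Lemma~\ref{los}, their images under $j$ witness
$\varphi(j(\vec c))$.
\end{proof}

\begin{lemma}\label{mouse}
The premouse $\N$ is $m$-sound and $(k,\omega_1+1)$-iterable, with
$\rho_m(\N)=\sigma$ and $\vec p_m(\N)=j(\vec p_m(\M))$.
\end{lemma}

\begin{proof}
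Each $c\in P$ is $h_m(z,\vec p_m(\M))$ for a real $z\in P$. Since $j(z)=z$,
Lemma~\ref{sound} gives
\begin{equation}\label{jc}
j(c)=h_m^\N(z,j(\vec p_m(\M))).
\end{equation}
Each $[f,\vec b\,]$ is $\rS_m$-definable from $\vec b$ and members of $j[P]$.
Hence all of $\fN$ is $\rS_m$-definable from reals and $j(\vec p_m(\M))$, and
$\rho_m(\N)=\sigma$. By Lemma~\ref{sound}, $j$ preserves generalized solidity
witnesses at degree $m$. Fact~\ref{fs}(3) gives $m$-soundness and identifies the
parameter.

The map $\pi$ is an ordinal $k$-embedding from $\N$ to $\M$. Indeed,
Lemma~\ref{sound} and Lemma~\ref{premouse}(2),(3) give (O1)--(O3), with the
ordinals in $j[P]$ as the $k$-large set, and Lemma~\ref{premouse}(4) gives (O4).
So $\N$ is iterable by Lemma~\ref{transfer}.
\end{proof}

Let $h(z)=h_m(z,\vec p_m(\M))$. This is a partial map from $\R$ onto $\fM$,
definable over $\fM$ without parameters. So $Y=h[Y\cap\R]$ for every $Y\prec\fM$.
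It follows that
\[
C=\{Y\cap\R: P\subseteq Y\prec\fM\text{ and $Y$ is countable}\}
\]
is a club.

\begin{theorem}\label{rigid}
Let $P\subseteq Y\prec\fM$ with $Y$ countable, and suppose that
$\sigma=Y\cap\R$. Let $c\mapsto\bar c$ be the transitive collapse of $Y$ onto
$\C(\bar\M)$. Then $\N=\bar\M$, $j(c)=\bar c$ for all $c\in P$, and $\seq{e_n}$
is faithful.
\end{theorem}

\begin{proof}
By Lemma~\ref{mouse} and Fact~\ref{it}(2), one of $\N$ and $\bar\M$ is an initial
segment of the other. Both project to $\sigma$. Both realize $\tau$, by
Lemma~\ref{sound} and by elementarity respectively.

Consider the statement ``no proper initial segment that projects to the reals
realizes $\tau$.'' It is $\Pi_1$ in $\tau$. This is so in type III as well, since
the segments in question then lie below $\Theta$ and belong to the squash. The
statement holds in $\fM$. It therefore holds in $\bar\M$ by elementarity and in
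$\N$ by $(*)$. So neither premouse is a proper initial segment of the other, and
$\N=\bar\M$.

In particular they have the same standard parameters, and \eqref{jc} gives
$j(c)=\bar c$ for $c\in P$. For $A\in\A$ and $\vec b$ from $\sigma$ we conclude
that
\[
e_n(\vec b)\in A\text{ for almost all }n
\iff\vec b\in j(A)\iff\vec b\in\bar A\iff\vec b\in A.\qedhere
\]
\end{proof}

\begin{corollary}\label{cofinal}
The set $P\cap\rho_k(\M)$ is cofinal in $\rho_k(\M)$. Every set of reals in $\M$
is a section of a member of $\A$.
\end{corollary}

\begin{proof}
Let $\beta<\rho_k(\M)$ and let $B\in\M$ be a set of reals. Choose a countable
$Y\prec\fM$ that includes $P\cup\{\beta,B\}$. The identity maps form an
approximation of $\sigma=Y\cap\R$, and Theorem~\ref{rigid} applies to it. By
Lemma~\ref{sound},
\[
\bar\beta<\rho_k(\bar\M)=\sup\{\bar\xi:\xi\in P\cap\rho_k(\M)\},
\]
which proves the first assertion. Also $\bar B=[f,\vec b\,]$ for some $f\in\F$
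and some $\vec b$ from $\sigma$. Thus $B$ and $f(\vec b)$ have the same elements
in $\sigma$. Both sets are in $Y$, so they contain the same reals. Hence $B$ is a
section of the relation $y\in f(\vec x)$, which is in $\A$ by \eqref{inA}.
\end{proof}

\begin{corollary}\label{unions}
A relation on $\R$ is in $\bS_m(\M)$ if and only if it is a countable union of
relations in $\M$.
\end{corollary}

\begin{proof}
Given relations $B_i\in\M$, choose a real $z$ coding reals $z_i$ with
$h(z_i)=B_i$. Then $\bigcup_iB_i$ is defined by the boldface $\rS_m$ formula
$\exists i\,\exists b\,(b=h(z_i)\wedge x\in b)$.

Conversely, let $B$ be boldface $\rS_m$. If $k=0$, write $B=\{x:\exists
y\,\psi(x,y,a)\}$ with $\psi$ a $\Sigma_0$ formula. By Corollary~\ref{cofinal},
$P$ contains cofinally many levels of the $S$-hierarchy of $\fM$. So $B$ is the
union, over $c\in P$, of the sets $\{x:\exists y\in c\ \psi(x,y,a)\}$, each of
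which is in $\M$.

If $k>0$, write
\[
B=\{x:\exists\alpha\,\exists q\,\exists t\,
(T_k(\alpha,q,t)\wedge\psi(\alpha,q,t,x,a))\}
\]
with $\psi$ a $\Sigma_1$ formula. For $\beta<\rho_k(\M)$, let $B_\beta$ be the
set of $x$ that have witnesses in which $\alpha\le\beta$ and
$q=h_k(z,\seq{\vec\xi,\vec p_k})$ for a real $z$ and some $\vec\xi$ below
$\beta$. For such $\alpha$ and $q$, the theory $\Th_k(\alpha,q)$ is a $\Sigma_1$
function of $\alpha$, $z$, $\vec\xi$ and the parameter $\Th_k(\beta,\vec p_k)$.
So $B_\beta$ is boldface $\rS_k$, and $B_\beta\in\M$. By $k$-soundness and
Corollary~\ref{cofinal}, $B$ is the union of the sets $B_\beta$ with $\beta\in
P\cap\rho_k(\M)$.
\end{proof}

\section{Weak real mice and scales}\label{final}

\begin{theorem}[$\ZF+\DC$]\label{mainthm}
Let $\M$ be a weak real mouse satisfying $\AD$, and let $m=m(\M)$.
\begin{enumerate}
\item The boldface pointclass $\bS_m(\M)$ has the scale property.
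\item Every set of reals in $\M$ has a scale all of whose norms are in $\M$.
\item Let $P\prec\C(\M)$ be countable and contain a type witnessing that $\M$
is weak. Then the relations on $\R$ that belong to $P$ form a self-justifying
system, and every set of reals in $\M$ is a section of one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (3). The algebra $\A$ of relations in $P$ is determined, because
its sections are in $\M$, and $\M$ satisfies $\AD$ and contains all the reals. By
Theorem~\ref{rigid}, every approximation of a member of the club $C$ is faithful.
By Theorem~\ref{criterion}, $\A$ is a self-justifying system. The assertion about
sections is in Corollary~\ref{cofinal}.

Every set of reals in $\M$ belongs to some $P$ as in (3), so (2) follows.

For (1) we use the union scale, as in \cite{SL,C}. Let $B\in\bS_m(\M)$. By
Corollary~\ref{unions}, $B=\bigcup_iB_i$ with each $B_i\in\M$. By (2), choose
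scales $\seq{\varphi^i_l:l<\omega}$ on the sets $B_i$ with norms in $\M$. For
$x\in B$ let $i(x)$ be the least $i$ with $x\in B_i$, and put
\[
\psi_l(x)=\seq{i(x),\varphi^{i(x)}_l(x)}.
\]
Suppose that $x_n\in B$, $x_n\to x$, and each $\psi_l(x_n)$ is eventually equal
to $\seq{i,\lambda_l}$. Then $x\in B_i$ and $\varphi^i_l(x)\le\lambda_l$. Since
$i(x)\le i$, we get $\psi_l(x)\le\seq{i,\lambda_l}$. So $\seq{\psi_l}$ is a scale
on $B$.

It remains to check that the relation
\[
x\in B\ \wedge\ (y\notin B\ \vee\ \psi_l(x)\le\psi_l(y))
\]
of $(l,x,y)$ is in $\bS_m(\M)$, and likewise with $<$ in place of $\le$. Fix $l$
and the value $i$ of $i(x)$. The corresponding part of either relation is a
Boolean combination of conditions involving only $B_0,\dots,B_i$ and the
prewellordering of $\varphi^i_l$, so it is in $\M$. Both relations are therefore
countable unions of relations in $\M$, and Corollary~\ref{unions} applies.
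\end{proof}

We now restate the result in terms of gaps, which answers Question (Q). If
$[\alpha,\beta]$ is a weak gap of a premouse $\K$, then $\K|\alpha$ and
$\K|\beta$ satisfy the same $\Sigma_1$ statements about reals, there is a least
$n$ with $\rho_n(\K|\beta)=\R$, and $\K|\beta$ realizes a $\Sigma_n$ type that is
realized in no earlier level.

\begin{corollary}[$\ZF+\DC$]
Let $\K$ be a sound, countably iterable premouse with $\R^\K=\R$. Let
$[\alpha,\beta]$ be a weak gap of $\K$, and let $n$ be least such that
$\rho_n(\K|\beta)=\R$. If $\K|\alpha\models\AD$, then $\bS_n(\K|\beta)$ has the
scale property, and there is a self-justifying system included in $\K|\beta$ that
is Wadge cofinal in its sets of reals.
\end{corollary}

\begin{proof}
The existence of an undetermined set is a $\Sigma_1$ statement, so
$\K|\beta\models\AD$. Apply Theorem~\ref{mainthm} to the weak real mouse
$\K|\beta$.
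\end{proof}

Our last result shows that, past the beginning of a gap, weakness is exactly the
condition under which Theorem~\ref{mainthm}(2) holds. The proof of necessity
adapts Martin's non-uniformization argument; see \cite{Ma,SL}.

\begin{corollary}[$\ZF+\DC$]
Let $\M$ be a real mouse satisfying $\AD$. Suppose that $\M$ has a proper initial
segment $\Q$ such that every first order statement about reals that holds in some
proper initial segment of $\M$ holds in some proper initial segment of $\Q$. Then
$\M$ is weak if and only if every set of reals in $\M$ has a scale all of whose
norms are in $\M$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{mainthm}(2). For the other, let $D(x,y)$ say that
the real $y$ is not definable from $x$ and ordinals over any proper initial
segment of $\Q$. Then $D\in\M$. For each $x$ the set $\{y:\neg D(x,y)\}$ has a
wellorder in $\M$, so by $\AD$ it is not all of $\R$.

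Take a scale $\seq{\varphi_i}$ on $D$ with norms in $\M$. Let $G(x)(i)$ be the
common value of $y(i)$ over those $y$ with $D(x,y)$ that minimize
\[
\seq{\varphi_0(x,y),y(0),\dots,\varphi_i(x,y),y(i)}.
\]
Then $D(x,G(x))$ holds for all $x$, and each set $G_i=\{(x,l):G(x)(i)=l\}$ is in
$\M$. Let $m=m(\M)$, and choose a real $z$ coding reals $z_i$ with $h_m(z_i,\vec
p_m(\M))=G_i$. The relation ``$G(z)(i)=l$'' is then $\rS_m$ in $a=\seq{z,\vec
p_m(\M)}$.

Suppose that a proper initial segment of $\M$ realizes the $m$-type of $a$. The
realizing element consists of $z$ and finitely many ordinals, so $G(z)$ is
definable from $z$ and ordinals over that segment. With the defining formula
fixed, this is a first order statement about $z$ and $G(z)$. It therefore holds
in a proper initial segment of $\Q$, contrary to $D(z,G(z))$. So the type of $a$
witnesses that $\M$ is weak.
\end{proof}

\end{document}
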